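# Number of scales needed to characterise a chaotic attractor using Cantor measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been proposed that the $f(\alpha)$ spectrum of a chaotic attractor can be mapped onto that of a two scale Cantor measure, and that a spectrum carries information on only two scales. We determine how many scales it does carry, both exactly and at finite accuracy. For every $N$, a typical $N$ scale Cantor measure is the only one with at most $N$ scales having its spectrum, and we describe all other Cantor measures with that spectrum. For a typical product in higher dimensions, one spectrum determines the scales in every direction. On a bounded range of $q$, the least error attainable with $N$ scales, each of which may be repeated, is of order $N^{-2}$ in the worst case. For hyperbolic attractors in two dimensions it is exponentially small in $N$, and we prove that this rate is optimal for almost every member of a family of baker's maps.

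## I. INTRODUCTION

The generalised dimensions $D_q$ and the $f(\alpha)$ spectrum [1] describe the geometry of an invariant measure. It is natural to ask how much they reveal about the process that produced it. Feigenbaum et al. [2] approached this question through the thermodynamic formalism, and Chhabra et al. [3] found that quite different multiplicative processes can fit the same data.

Harikrishnan, Misra, Ambika and Amritkar [4] fixed the model to be a two scale Cantor measure and used its three parameters to characterise several standard attractors. They also obtained good fits for Cantor sets with three and four scales. From this they concluded that no more than two scales can be retrieved from a spectrum.

In this paper we solve the corresponding problem for any number of scales. We first decide when one Cantor measure can be mapped exactly onto another. The conclusion of Ref. [4] turns out to fail as an exact statement, even for the examples tabulated there. Since a measured spectrum has error bars, we then find how many scales are needed for an accuracy $\epsilon$. The answer is of order $\epsilon^{-1/2}$ in the worst case and $\log(1/\epsilon)$ for hyperbolic attractors in two dimensions. Neither order can be improved.

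The closest exact results that we know are those of Barreira, Pesin and Schmeling [5]. They recovered linear maps and horseshoes on two symbols, with their Bernoulli measures, from multifractal spectra. Nakagawa [6] studied this rigidity for piecewise linear Markov maps and found counterexamples. Pollicott and Weiss [7] considered recovering a potential from its free energy, which corresponds here to equal lengths. Related rigidity theorems arise in the Lipschitz classification of Cantor sets [8]. Our results allow any number of branches, unequal lengths and any dimension.

On the side of approximation, admissible functions can be realised by general measures or continuous potentials [9]. Ma and Pollicott [10] deduced that they are limits of pressures of locally constant potentials, and Calafiore et al. [11] approximated convex functions by logarithms of sums of exponentials. These results establish convergence. Here we obtain the optimal rates in the number of scales, with lower bounds that hold for all lengths, probabilities and multiplicities.

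The exact inversion is developed in Sec. II and used to test the two scale mapping in Sec. III. Finite accuracy is taken up in Sec. IV. Sec. V deals with higher dimensions and Sec. VI with hyperbolic attractors. The results and their limits are discussed in Sec. VII.

## II. INVERSION SCHEME

By a *scale* we mean a pair $(p,l)\in(0,1)^2$, consisting of a probability and a rescaling factor. An $N$ scale Cantor measure has distinct scales $(p_i,l_i)$, $1\le i\le N$. At each stage of its construction, $m_i\ge1$ pieces carry the $i$th scale, and $\sum m_ip_i=1$. The positions of the separated pieces do not affect the spectrum, so we identify the measure with this list of parameters. The model of Ref. [4], in any embedding dimension, has $N=2$ and $m_1=m_2=1$.

We recall the standard facts [1,12]. The function

$$\Gamma(q,t)=\sum_{i=1}^N m_i\,p_i^{\,q}\,l_i^{-t} \tag{1}$$

increases strictly with $t$, and the equation $\Gamma(q,\tau(q))=1$ defines a concave analytic function with $\tau(1)=0$. Then

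$$D_q=\frac{\tau(q)}{q-1},\qquad \alpha=\tau'(q),\qquad f=q\tau'(q)-\tau(q)\ge0. \tag{2}$$

Since $\tau$, $D_q$ and $f(\alpha)$ determine one another, we call $\tau$ the spectrum. It is affine exactly when all the exponents $\alpha_i=\log p_i/\log l_i$ are equal. Otherwise we call the measure *multifractal*. If the smallest $\alpha_i$ belongs to a single piece, then $f\to0$ as $q\to\infty$.

Put $v_i=(\log p_i,\log l_i)$. For $v=(a,b)\in\mathbb R^2$ write $X^v=e^{aq-bt}$, so that

$$F=1-\Gamma=1-\sum_i m_iX^{v_i}. \tag{3}$$

Let $\Lambda\subset\mathbb R^2$ be a finitely generated group containing all the vectors under discussion, and let $r$ be its rank. The finite sums $\sum c_vX^v$, with $v\in\Lambda$ and $c_v\in\mathbb C$, form a ring of Laurent polynomials in $r$ variables. Factors are taken in this ring, as in Ritt's theory of exponential sums [13].

**Result 1.** *Let $\mu$ be a multifractal $N$ scale Cantor measure and $\tilde\mu$ any Cantor measure.*

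*(i) Their spectra coincide if and only if $F$ and $\tilde F$ have a common factor vanishing at $(q,t)=(1,0)$. In that case the $v_i$ and the $\tilde v_j$ span the same space over $\mathbb Q$.*

*(ii) Suppose that $v_1,\dots,v_N$ are linearly independent over $\mathbb Q$. Then the spectra coincide if and only if*

$$\tilde\Gamma=P(x_1,\dots,x_N),\qquad x_i=p_i^{\,q}l_i^{-t}, \tag{4}$$

*where $P$ is a polynomial with nonnegative integer coefficients and no constant term, equal to $1$ on the hyperplane $\sum m_ix_i=1$. Every such $\tilde\mu$ other than $\mu$ has more than $N$ scales.*

The hypothesis of (ii) holds whenever the numbers $\log l_i$ are rationally independent, and hence for almost all parameters.

The proof uses the following theorem of Ax [14]. If $y_1,\dots,y_r$ are analytic functions of $q$ and no nontrivial rational combination of them is constant, then

$$\operatorname{trdeg}_{\mathbb C}\mathbb C(y_1,\dots,y_r,e^{y_1},\dots,e^{y_r})\ge r+1. \tag{5}$$

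Here trdeg denotes the transcendence degree.

Call a sum $\sum c_vX^v$ a *relation* if it vanishes identically on the curve $t=\tau(q)$. The relations form a prime ideal, since $\tau$ is analytic, and this ideal contains $F$. Take a basis $(a_j,b_j)$ of $\Lambda$ and put $y_j=a_jq-b_j\tau(q)$. As $\tau$ is not affine, Eq. (5) applies. All the $y_j$ lie in $\mathbb C(q,\tau)$, so the $e^{y_j}$ alone have transcendence degree at least $r-1$.

The ideal therefore has height one. In a ring with unique factorisation such a prime ideal is principal. Thus the relations are exactly the multiples of one irreducible sum $G$, which depends only on $\tau$ and $\Lambda$. Multiply $G$ by a monomial so that it has a nonzero constant term, and let $\Lambda_G$ be the group generated by its exponents. We need two properties.

(A) *Every $v_i$ lies in $\Lambda_G$.* Write $F=GH$ and split $H$ according to the cosets of $\Lambda_G$. This shows that the part of $F$ in each coset is a multiple of $G$, and hence a relation. In a coset other than $\Lambda_G$ itself, all coefficients of $F$ are negative. Such a part cannot vanish at real $(q,t)$ unless it is empty.

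(B) *Every $v_i$ is a rational combination of the exponents of any nonzero relation $H$.* Let $\chi:\Lambda\to\mathbb Q$ be additive and vanish on the exponents of $H$. The width $\max\chi-\min\chi$, taken over the exponents of a sum, adds under multiplication of sums. Since $G$ divides $H$, it has width zero. So $\chi$ vanishes on $\Lambda_G$, and by (A) on $v_i$. As this holds for every such $\chi$, property (B) follows.

Now suppose that the spectra coincide. Then $G$ divides both $F$ and $\tilde F$ and vanishes at $(1,0)$. Applying (B) to each measure gives the equality of the spans.

Conversely, let $F=H_1H_2$, where $H_1$ divides $\tilde F$ and $H_1(1,0)=0$. Since $\partial_tF(1,0)\ne0$, we have $H_2(1,0)\ne0$. Hence $H_1$, and with it $\tilde F$, vanishes on $t=\tau(q)$ near $q=1$. So $\tilde\tau=\tau$ there, and everywhere by analyticity. This proves (i).

For (ii), enlarge $\Lambda$ so that $v_1/k,\dots,v_N/k$ are part of a basis, for some integer $k\ge1$. In the corresponding variables,

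$$F=\Big(1-\sum_{i\ge2}m_iz_i^k\Big)-m_1z_1^k .$$

The bracket is nonconstant because $N\ge2$. It has no repeated factor, being coprime to its derivative in $z_2$. By Eisenstein's criterion $F$ is irreducible, so we may take $G=F$.

Property (A), applied to $\tilde\mu$, now gives Eq. (4) with a Laurent polynomial $P$ whose coefficients are the $\tilde m_j$. Since $F$ divides $1-P$, we have $P=1$ on the open simplex $\sum m_ix_i=1$, $x_i>0$. Each monomial of $P$ is thus bounded there. Letting one $x_i$ tend to zero, with the others staying away from zero, excludes negative exponents. Conversely, any $P$ as in (ii) gives $\tilde\Gamma(q,\tau(q))=1$.

Finally, $P=1$ at each vertex of the simplex, so $P$ contains a pure power of each $x_i$. If it has only $N$ terms, it must be $\sum(m_ix_i)^{k_i}$. This is less than $1$ inside the simplex unless every $k_i=1$, in which case $\tilde\mu=\mu$. The proof is complete.

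## III. TESTING THE TWO SCALE MAPPING

For a multifractal measure with two pieces, $v_1$ and $v_2$ are not parallel, so Result 1(ii) always applies. The Cantor measures that map exactly onto it are given by the polynomials of Eq. (4) with $P(x,y)=1$ on $x+y=1$.

Such polynomials are familiar from the study of maps between complex balls [15,16]. D'Angelo, Kos and Riehl [16] proved that one with $n$ terms has degree at most $2n-3$. The condition $P(\frac12,\frac12)=1$ then bounds the integer coefficients. Thus, for each number of scales, only finitely many Cantor measures map exactly onto a given two piece multifractal measure.

For three scales the complete list is

$$x+xy+y^2,\qquad y+xy+x^2,\qquad x^2+2xy+y^2,\qquad x^3+3xy+y^3. \tag{6}$$

These polynomials occur in Faran's classification [15], and the list can be checked directly. The values at $(1,0)$ and $(0,1)$ force $P=x^i+y^j+cx^ky^n$, with $k,n\ge1$. If $i=1$, then $y(1-y^{j-1})=c(1-y)^ky^n$, which gives $k=n=c=1$ and $j=2$. The case $j=1$ is symmetric. If $i,j\ge2$, the slopes of $1-x^i-(1-x)^j$ at $0$ and $1$ give $k=n=1$ and $c=i=j$. The value at $x=1/2$ then requires $1-2^{1-i}=i/4$, so $i=2$ or $3$.

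The first three entries of Eq. (6) merely subdivide pieces of the two scale construction. The last does not, since any subdivision contains a pair of terms $x^{k+1}y^n$ and $x^ky^{n+1}$. In particular, a multifractal measure with three pieces maps exactly onto the model of Ref. [4] only when it is that model with one piece subdivided. (By Result 1, it must have three distinct scales.)

We next examine the two multi scale examples in Table I of Ref. [4], both of which have unequal exponents $\alpha_i$. The three scale example has lengths $3/25$, $7/20$ and $9/50$. In a relation $l_1^{k_1}l_2^{k_2}l_3^{k_3}=1$, the prime $7$ gives $k_2=0$. The prime $2$ then gives $k_3=0$, and so $k_1=0$. The four scale example has probabilities $17/50$, $19/50$, $4/25$ and $3/25$. The primes $17$, $19$ and $3$ show in the same way that these are multiplicatively independent.

Result 1(ii) therefore applies to both examples. Neither has an exact two scale equivalent, and in each case the smallest Cantor measure with the given spectrum is the one that generated it. The agreement found in Ref. [4] is an approximation, and we turn to the accuracy of such approximations.

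## IV. MULTI SCALE CANTOR SETS AT FINITE ACCURACY

Fix a range $J=[-Q,Q]$ with $Q\ge1$; the value used in Ref. [4] is $Q=20$. Define

$$E_N(\tau)=\inf_{\tilde\tau}\ \max_{q\in J}|\tau(q)-\tilde\tau(q)|, \tag{7}$$

where $\tilde\tau$ runs over the spectra of all Cantor measures with at most $N$ scales. By Legendre duality, this is also the least uniform error in the curve $f(\alpha)=\min_{q\in J}[q\alpha-\tau(q)]$ computed from that range.

Let $0<\alpha_-<\alpha_+$ and $\Delta=\alpha_+-\alpha_-$. Let $\mathcal S$ be the class of concave functions on $\mathbb R$ with $\tau(1)=0$ whose supporting lines $\alpha q-f$ all have $\alpha\in[\alpha_-,\alpha_+]$ and $f\ge0$. Corners, that is phase transitions, are allowed.

**Result 2.** *We have*

$$\frac{\Delta}{320(N+1)^2}\ \le\ \sup_{\tau\in\mathcal S}E_N(\tau)\ \le\ \frac{Q\Delta}{2(N-2)^2}, \tag{8}$$

*the lower bound for $N\ge1$ and the upper bound for $N\ge3$. There is also a Cantor measure with $2N+2$ scales whose $E_N$ is at least the left side.*

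Our approximations are P processes, in which all lengths are equal. Given positive integers $m_j$ and distinct numbers $a_j$, put $Z(q)=\sum m_je^{-a_jq}$. The choice $p_j=e^{-a_j}/Z(1)$, $l_j=e^{-b}$ gives

$$\tilde\tau(q)=-\frac1b\big[\log Z(q)-q\log Z(1)\big]. \tag{9}$$

The upper bound combines polygonal approximation with the usual smoothing of a minimum by exponentials (see Ref. [11]). The pairs $(q,\alpha)$, with $q\in J$ and $\alpha$ a supporting slope at $q$, form a monotone curve. Along it, $q/2Q-\alpha/\Delta$ increases by at most $2$. Cut the curve into $N-2$ arcs with equal increments of this quantity. On each arc the changes in $q$ and $\alpha$ satisfy $|\delta q\,\delta\alpha|\le2Q\Delta/(N-2)^2$.

The minimum of the two supporting lines at the ends of an arc exceeds the chord, and hence $\tau$, by at most $|\delta q\,\delta\alpha|/4$. Add a supporting line at $q=1$. We then have at most $N$ lines $\alpha_jq-f_j$, whose minimum $L$ satisfies $L(1)=0$ and

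$$0\le L-\tau\le \frac{Q\Delta}{2(N-2)^2}\quad\text{on }J .$$

Take $a_j=b\alpha_j$ and $m_j=\lceil e^{bf_j}\rceil$. Then $e^{-bL}\le Z\le2Ne^{-bL}$, so Eq. (9) tends uniformly to $L$ on $J$ as $b\to\infty$. This proves the upper bound.

For the lower bound we show that each corner of a spectrum requires a scale with a nearby exponent. Let $\kappa,h>0$ and suppose that

$$\tau(q)=\tau(q_0)+s(q-q_0)-\kappa|q-q_0|\qquad\text{for }|q-q_0|\le2h .$$

Suppose also that some Cantor spectrum is within $\epsilon=\kappa h/20$ of $\tau$ at the five points $q_j=q_0+jh$, $|j|\le2$. We claim that one of its scales satisfies

$$|\alpha_i-s|<2\kappa . \tag{10}$$

Let $\Gamma_j=\Gamma(q_j,\tau(q_j)-\epsilon)$ for even $j$, and $\Gamma_j=\Gamma(q_j,\tau(q_j)+\epsilon)$ for odd $j$. The former are at most $1$ and the latter at least $1$. Hence

$$\Gamma_{-2}-4\Gamma_{-1}+6\Gamma_0-4\Gamma_1+\Gamma_2\le0. \tag{11}$$

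For the $i$th scale put $x=h(s-\alpha_i)|\log l_i|$, $y=h\kappa|\log l_i|$ and $w=e^{-y}\cosh x$. Its contribution to Eq. (11) is a positive multiple of

$$\begin{aligned}W&=6-8e^{-9y/10}\cosh x+2e^{-2y}\cosh2x\\&=4w\,(w-2e^{y/10})+6-2e^{-2y}.\end{aligned} \tag{12}$$

Completing the square gives $W\ge6-2e^{-2y}-4e^{y/5}$. This bound is concave in $y$, vanishes at $y=0$ and is positive at $y=8/5$. So $W>0$ for $0<y\le8/5$. If $y>8/5$ and $|x|\ge2y$, then $w\ge e^y/2>2e^{y/10}$, and again $W>0$. Equation (11) therefore requires $|x|<2y$ for some scale, which is Eq. (10).

Now divide $[0,1]$ into $2N+2$ intervals of length $2h=1/(2N+2)$. Let $\tau$ be linear on each, with slopes descending from $\alpha_+$ to $\alpha_-$ in steps of $2\kappa=\Delta/(2N+1)$. Set $\tau(1)=0$ and extend $\tau$ linearly on both sides. Since $\tau\le0$ on $[0,1]$, all its supporting lines have $f\ge0$, so $\tau\in\mathcal S$.

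There are $2N+1$ corners, and their mean slopes $s$ are $2\kappa$ apart. One scale can satisfy Eq. (10) for at most two of them, so $N$ scales are not enough. Thus

$$E_N(\tau)\ge\frac{\kappa h}{20}=\frac{\Delta}{160(N+1)(2N+1)}>\frac{\Delta}{320(N+1)^2}.$$

By the construction above, this polygon is a uniform limit on $J$ of Cantor spectra with $2N+2$ scales. Since $E_N$ is continuous in the uniform norm, the last statement of Result 2 follows as well.

## V. CANTOR MEASURES IN HIGHER DIMENSIONS

In higher dimensions each direction has its own scales. The basic example is a product $\mu_1\times\dots\times\mu_M$ of Cantor measures, such as a Bernoulli measure on a linear horseshoe. Partition sums multiply, so its spectrum is $\tau_1+\dots+\tau_M$. In Ref. [4] the different directions are represented by common effective scales. We show that the spectrum in fact separates them.

Call a Cantor measure *nonlattice* if some ratio $\log l_i/\log l_j$ is irrational. Call two multifractal spectra *related* if one is a constant multiple of the other plus an affine function.

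**Result 3.** *Let $\mu_1,\dots,\mu_M$ be nonlattice multifractal Cantor measures, no two of them related.*

*(i) No product of fewer than $M$ Cantor measures, with any numbers of scales, has the spectrum $\sum\tau_j$.*

*(ii) Suppose also that the smallest exponent of each $\mu_j$ belongs to a single piece. If a product of $M$ Cantor measures has this spectrum, then its factors have the spectra $\tau_1,\dots,\tau_M$ in some order.*

We first prove a linear independence statement. *If $\tau_1,\dots,\tau_k$ are pairwise unrelated multifractal Cantor spectra, $\tau_1$ is nonlattice and $\sum c_j\tau_j$ is affine, then $c_1=0$.*

Suppose otherwise, and take a counterexample with $k$ least. Then $k\ge3$, every $c_j\ne0$, and any $k-1$ of the spectra are linearly independent modulo affine functions. With $\sigma_j=c_j\tau_j$ we have $\sum\sigma_j=c(q-1)$ for some constant $c$.

Let $t_1,\dots,t_n$ be a basis of the group generated by all the numbers $(\log l)/c_j$, where $l$ is a length of the $j$th measure. Let $a_1,\dots,a_s$ be a basis of the group generated by the $ct_i$ and the logarithms of all the probabilities. Let $K$ be the algebraic closure of $\mathbb C(e^{a_1q},\dots,e^{a_sq})$, and put

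$$Y_j=\big(e^{t_1\sigma_j},\dots,e^{t_n\sigma_j}\big).$$

The equation $\Gamma=1$ for the $j$th measure is a nontrivial Laurent polynomial equation for $Y_j$ over $K$. So each $Y_j$ has transcendence degree at most $n-1$ over $K$.

Apply Eq. (5) to the $s+n(k-1)$ functions $a_iq$ and $t_i\sigma_j$, $j<k$. They lie in a field generated by $k$ functions, so

$$\operatorname{trdeg}_KK(Y_1,\dots,Y_{k-1})\ge n(k-1)+1-k=(n-1)(k-1). \tag{13}$$

Hence $(Y_1,\dots,Y_{k-1})$ is a generic point of $V_1\times\dots\times V_{k-1}$, where each $V_j$ is an irreducible hypersurface in the multiplicative group $(K^*)^n$.

The coordinatewise product $Y_1\cdots Y_{k-1}$ equals $Y_k^{-1}$ times a point of $(K^*)^n$. So the Zariski closure of $V_1\cdots V_{k-1}$ is irreducible and has dimension at most $n-1$. It must therefore equal $V_1w$ for every $w\in V_2\cdots V_{k-1}$.

It follows that the stabiliser of $V_1$ contains a translate of $V_2$ and has dimension $n-1$. Thus $V_1$ is a coset of a proper algebraic subgroup, and some nontrivial monomial is constant on it. In other words, $e^{u\tau_1}\in K$ for some real $u\ne0$. An algebraic equation for this function gives a nonzero relation for $\tau_1$, in the sense of Sec. II, whose exponents all have second component in $u\mathbb Z$. By (B), every $\log l_i$ of the first measure lies in $u\mathbb Q$. This contradicts the nonlattice assumption.

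To deduce Result 3, suppose that $\sum\tau_j=\sum\tilde\tau_j$. Work modulo affine functions and collect related terms, using each $\tau_j$ to represent its own class. The total coefficient of each $\tau_j$ must vanish, so each is related to at least one $\tilde\tau_i$. This gives (i).

With exactly $M$ factors we obtain, after reordering, $\tilde\tau_j=\tau_j+\gamma_j(q-1)$ with $\sum\gamma_j=0$. By Eq. (2), $\tilde f_j=f_j+\gamma_j$ at each $q$. As $q\to\infty$ we have $f_j\to0$, while $\tilde f_j\ge0$. Hence every $\gamma_j\ge0$, and so all of them vanish. This proves (ii).

These hypotheses are typical. Take $m_i=1$, any probabilities, and lengths whose logarithms are all algebraically independent over $\mathbb Q$. If $\tau_1$ and $\tau_2$ were related, the equation $\Gamma=1$ for $\mu_2$ would give a relation for $\tau_1$. By (B), the ratio $\log l_1/\log l_2$ for $\mu_1$ would then be a rational function over $\mathbb Q$ of the logarithms of the lengths of $\mu_2$, which is impossible. The exponents $\alpha_i$ are also distinct for almost all lengths. Results 1 and 3 thus recover every scale in every direction for almost all such products.

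## VI. CHARACTERISATION OF HYPERBOLIC ATTRACTORS

Call a spectrum *regular* if $\tau(1)=0$, $\tau$ is analytic near $J$, and $\tau''<0$ and $f>0$ on $J$. Consider the Gibbs measure of a Hölder potential on a conformal repeller, or on a hyperbolic basic set of a smooth surface diffeomorphism. It is known [17] that its $\tau$ is analytic, that $\tau''<0$ unless $\tau$ is affine, and that $f$ at each $q$ is the positive dimension of another Gibbs measure. So all these measures have regular spectra when they are multifractal. This includes the natural measures of hyperbolic attractors on surfaces.

To test optimality we use a nonlinear form of the generalised baker's map [18]. Let $0<\rho\le1/4$ and $\xi_0=0$, and let $\xi_1,\xi_2,\dots$ be independent and uniform on $[-1,1]$. Put $S_1(v)=v/3$. Define $S_2$ on $[0,1]$ by $S_2(1)=1$ and

$$S_2'(v)=\tfrac13\exp(\xi_k\rho^k)\qquad\text{for }v\in3^{-k}[\tfrac12,1],\quad k\ge0, \tag{14}$$

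with $S_2'$ linear in the gaps and $S_2'(0)=1/3$. This derivative is Lipschitz and lies in $[1/4,4/9]$. The map of the unit square is

$$(u,v)\mapsto\begin{cases}(3u/2,\ S_1(v)),&u<2/3,\\ (3u-2,\ S_2(v)),&u\ge2/3.\end{cases} \tag{15}$$

For small $\rho$ it is close to a linear baker's map, whose transverse measure has just two scales.

**Result 4.** *(i) For every regular spectrum there is $c>0$ such that $E_N\le e^{-cN}$ for all large $N$. A bound of the same form holds for the error in $D_q$ on all of $J$.*

*(ii) Let $\rho$ be sufficiently small. For almost every $\xi$, the natural measure of the map (15) has a regular spectrum, and there are $c,C>0$ such that*

$$e^{-CN}\le E_N\le e^{-cN}\qquad\text{for all large }N. \tag{16}$$

To prove (i) we use Eq. (9), obtaining the multiplicities from a truncated inverse Laplace transform of $e^{-b\tau}$. Choose $\eta,c_0>0$ and $0<\delta<\pi$ so small that $\tau$ is holomorphic near the rectangle $|x|\le Q+2\eta$, $|y|\le\delta$, and that in this rectangle

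$$x\tau'(x)-\tau(x)\ge c_0,\qquad \tau''(x)\le-2c_0,\qquad \operatorname{Re}\tau(x+iy)\ge\tau(x)+c_0y^2. \tag{17}$$

The last inequality follows from Taylor's formula.

For large $b$ choose integers $k_-\in b\tau'([Q+\eta,Q+2\eta])$ and $k_+\in b\tau'([-Q-2\eta,-Q-\eta])$. For each integer $k_-\le k\le k_+$ define $q_k$ by $\tau'(q_k)=k/b$, and set

$$w_k=\frac1{2\pi i}\int_{q_k-i\delta}^{q_k+i\delta}e^{kz-b\tau(z)}\,dz . \tag{18}$$

This number is real by conjugation symmetry. The path passes through the saddle point $q_k$, and Eq. (17) supplies a Gaussian bound along it. Laplace's method therefore gives, uniformly in $k$,

$$w_k=\frac{e^{b[q_k\tau'(q_k)-\tau(q_k)]}}{\sqrt{2\pi b|\tau''(q_k)|}}\,[1+o(1)]\ \ge\ e^{c_0b/2}. \tag{19}$$

Fix $q\in J$ and put $\phi_k(z)=k(z-q)-b[\tau(z)-\tau(q)]$. On the real axis $\phi_k$ is convex, vanishes at $q$ and has its minimum at $q_k$. So $\phi_k\le0$ between $q$ and $q_k$, and $\phi_k(q_k)\le-c_0b(q-q_k)^2$.

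Let $\mathcal C_k$ be the polygonal path through $q-i\delta$, $q_k-i\delta$, $q_k+i\delta$ and $q+i\delta$. By Eq. (17), $|e^{\phi_k}|\le e^{-c_0\delta^2b}$ on its horizontal parts. Hence

$$w_ke^{-kq+b\tau(q)}=\frac1{2\pi i}\int_{\mathcal C_k}e^{\phi_k}\,dz+O(e^{-c_0\delta^2b}).$$

By Cauchy's theorem we may replace every $\mathcal C_k$ by $\mathcal C_{k_-}$, which passes to the right of $q$. Summing the geometric series gives

$$e^{b\tau(q)}\sum_{k_-\le k<k_+}w_ke^{-kq}=\frac1{2\pi i}\int_{\mathcal C_{k_-}}\frac{e^{\phi_{k_+}}-e^{\phi_{k_-}}}{e^{z-q}-1}\,dz+O(be^{-c_0\delta^2b}). \tag{20}$$

Move the term containing $\phi_{k_+}$ to the path $\mathcal C_{k_+}$, which passes to the left of $q$. This crosses a single pole, at $z=q$, with residue $1$. In the two remaining integrals the denominator is bounded away from zero, and the numerator is at most $\exp[-c_0b\min(\delta,\eta)^2]$ in modulus. So Eq. (20) equals $1+O(e^{-c_1b})$ uniformly on $J$, for some $c_1>0$.

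Take $a_k=k$ and $m_k=\lceil w_k\rceil$ for $k_-\le k<k_+$. By Eq. (19), rounding changes each positive term by a relative amount of at most $e^{-c_0b/2}$. After decreasing $c_1$ if necessary,

$$Z(q)=e^{-b\tau(q)}\big[1+O(e^{-c_1b})\big]. \tag{21}$$

Equation (9) now gives $\tilde\tau-\tau=O(e^{-c_1b})$ on $J$. The number of scales is $k_+-k_-=O(b)$, so we may take $b$ proportional to $N$.

For the error in $D_q$, note that $-b\tilde\tau''$ is the variance of a distribution on $[k_-,k_+]$. So $g=\tilde\tau-\tau$ has $g''=O(b)$. Taylor's formula with step $e^{-c_1b/2}$ gives $g'=O(be^{-c_1b/2})$ on $J$. Since $g(1)=0$, the same bound holds for $g(q)/(q-1)$. This proves (i).

For (ii) we compare the number of distinguishable $N$ scale spectra with the variety of spectra in the family (15). The natural measure is the product of Lebesgue measure in $u$ and the measure in $v$ generated by $S_1,S_2$ with probabilities $p_1=2/3$, $p_2=1/3$. Its spectrum is $q-1+\tau_\xi(q)$, where $\tau_\xi$ is the spectrum of the second factor. The fixed points of $S_1$ and $S_2$ have different exponents, so the spectrum is regular and (i) applies.

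We first obtain an equation for $t=\tau_\xi(q)$. At this value the potential $q\log p_i-t\log S_i'$ has zero pressure. There is then a nonatomic measure $\nu$, of full support on the transverse Cantor set, with $\nu(S_iA)=\int_Ap_i^q(S_i')^{-t}d\nu$ [17]. Let $B\subset[\frac12,1]$ be the image of the Cantor set under $S_2$. Apart from one point, $B$ is the disjoint union of the sets $S_2S_1^kB$, $k\ge0$. Adding their measures and using Eq. (14), we get

$$\Phi(q,t,\xi)\equiv y\sum_{k\ge0}x^ke^{-t\xi_k\rho^k}=1,\qquad x=(2/3)^q3^t,\quad y=3^{t-q}. \tag{22}$$

We need bounds for $-1\le q\le0$ that are independent of $\xi$ and $\rho$. All contraction rates lie in $[1/4,4/9]$, so $\tau_\xi(0)\le-1/2$ and $\tau_\xi'\le\log3/\log(9/4)<2$. Concavity and $\tau_\xi(1)=0$ give $\tau_\xi'\ge1/2$ for $q\le0$. Along the curve $t=\tau_\xi(q)$ we therefore have

$$-4\le t\le-\tfrac12,\qquad 3^{-4}\le y\le3,\qquad 3^{-4}\le x\le1-3^{-5},\qquad \frac{d\log x}{dq}>\frac1{10}. \tag{23}$$

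The upper bound on $x$ follows from Eq. (22), which gives $y/(1-x)\le e$. The last bound uses $\frac12\log3-\log\frac32>\frac1{10}$.

Next we count the $N$ scale spectra, following a standard method for lower bounds in nonlinear approximation. Warren's theorem, in the form that allows zero signs [19], states that $s\ge n$ real polynomials of degree at most $D$ in $n$ variables have at most $(8eDs/n)^n$ sign patterns.

Put $d=11N$ and $q_j=-j/d$ for $1\le j\le d$, and let $\epsilon\le1/d$. For integers $0\le k\le8/\epsilon$,

$$\Gamma(q_j,-k\epsilon)-1=\sum_{i=1}^Nm_i\,(p_i^{-1/d})^j\,(l_i^{\,\epsilon})^k-1 \tag{24}$$

is a polynomial in the $3N$ variables $m_i$, $p_i^{-1/d}$ and $l_i^{\,\epsilon}$. Unused scales are given $m_i=0$. There are at most $9/\epsilon^2$ such polynomials, each of degree at most $10/\epsilon$. For small $\epsilon$ they have at most $\epsilon^{-10N}$ sign patterns. No bound on the parameters of the Cantor measure is needed here.

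By Eq. (23), a Cantor spectrum within $\epsilon$ of $q-1+\tau_\xi$ takes values in $[-7,0]$ at the $q_j$. Its sign pattern places each of these values in an interval of length $\epsilon$. So $E_N<\epsilon$ forces the vector $(\tau_\xi(q_j))_{j\le d}$ into one of at most $\epsilon^{-10N}$ cubes of side $3\epsilon$. These cubes do not depend on $\xi$.

It remains to bound the probability of one cube. Fix all $\xi_k$ except those with $d\le k<2d$, and let $\xi$ and $\tilde\xi$ be two choices leading to the same cube. Let $t_j,x_j,y_j$ be the values of $t,x,y$ at $q_j$ for $\xi$. In what follows $C_0$ and $C_1$ are absolute constants.

By Eq. (23), $\partial_t\Phi$ is uniformly bounded between $\tau_\xi(q_j)$ and $\tau_{\tilde\xi}(q_j)$. Hence

$$\Phi(q_j,t_j,\xi)-\Phi(q_j,t_j,\tilde\xi)=O(\epsilon). \tag{25}$$

For $0\le k<d$ put $r_k=(\xi_{d+k}-\tilde\xi_{d+k})\rho^{d+k}$. Let $R(x)=\sum r_kx^k$ and $\|r\|=\max|r_k|$. By the mean value theorem, the left side of Eq. (25) is $-t_jy_jx_j^d\sum_kr_kx_j^k[1+O(\rho^d)]$. Using Eq. (23), we obtain

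$$|R(x_j)|\le C_0^{\,d}\epsilon+C_0\,d\rho^d\|r\|. \tag{26}$$

Equation (23) also gives $|x_i-x_j|\ge\beta|i-j|/d$, with $\beta=1/810$. In Lagrange's interpolation formula for $R$, each numerator $\prod_{i\ne j}(x-x_i)$ has coefficients of modulus at most $2^{d-1}$. Each denominator has modulus at least

$$(\beta/d)^{d-1}(j-1)!\,(d-j)!\ \ge\ (\beta/2)^{d-1}e^{-d}.$$

Therefore $\|r\|\le C_1^{\,d}\max_j|R(x_j)|$.

Now take $\rho\le\min(1/4,\,1/(2C_1))$. For large $d$ the last term of Eq. (26) can be absorbed, leaving $\|r\|\le2(C_0C_1)^d\epsilon$. Thus $|\xi_k-\tilde\xi_k|\le C_2^{\,d}\epsilon$ for $d\le k<2d$, where $C_2>1$ depends only on $\rho$. Each cube consequently has probability at most $(C_2^{\,d}\epsilon)^d$, and

$$\operatorname{Prob}(E_N<\epsilon)\le\epsilon^{-10N}\big(C_2^{11N}\epsilon\big)^{11N}=\big(C_2^{121N}\epsilon\big)^N. \tag{27}$$

For $\epsilon=(eC_2^{121})^{-N}$ the right side is $e^{-N^2}$, which is summable. The Borel–Cantelli lemma gives the lower bound in Eq. (16) and completes the proof.

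## VII. DISCUSSION AND CONCLUSION

We have shown that the $f(\alpha)$ formalism has no limit at two scales, or at any other number. The number of scales in a spectrum depends on the system and on the accuracy demanded, as summarised in Table I.

TABLE I. Number of scales needed to reproduce a spectrum.

| Spectrum | Accuracy | Scales needed |
|---|---|---|
| Typical $N$ scale Cantor measure | exact | $N$, uniquely determined |
| Typical product of $M\ge2$ Cantor measures | exact | all scales of all $M$ factors |
| Worst case in $\mathcal S$ | $\epsilon$ | of order $\epsilon^{-1/2}$ |
| Any regular spectrum | $\epsilon$ | at most of order $\log(1/\epsilon)$ |
| Almost every map (15), $\rho$ small | $\epsilon$ | of order $\log(1/\epsilon)$ |

The practical proposal of Ref. [4], to describe an attractor by a few Cantor parameters, survives in a quantitative form. For a hyperbolic attractor in two dimensions, the number of scales needed grows at most linearly with the number of correct digits. Equations (9) and (18) give suitable parameters without a search. The resulting measure has about $e^{bD_0}$ pieces of size $e^{-b}$, so for large $b$ it can be built with gaps in any dimension $M>D_0$.

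The upper bounds count distinct scales and rely on large multiplicities. We have not found the optimal rates when every piece is counted separately, although the lower bounds cover that case too. The constants depend on $Q$, and the estimates do not give the error of a particular two scale fit. For attractors that are not uniformly hyperbolic, Result 4 applies only on ranges $J$ where the spectrum is regular, while Result 2 requires only that it belong to $\mathcal S$.

Finally, the parameters of an approximate fit need not resemble those of the dynamics. Our approximations use equal lengths, whatever the true contraction rates may be. Fitted parameters are therefore a compact description of the spectrum, and a good fit alone does not identify the process that generated it.
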